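\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\barx}{\bar{X}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Private Identity Testing in High Dimensions\\ by Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
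\maketitle

\begin{abstract}
Canonne, Kamath, McMillan, Ullman, and Zakynthinou showed that uniformity of a product distribution over $\pmo^d$ can be tested with $\eps$-differential privacy, in linear time, from $O(d^{1/2}/\alpha^2)+\tilde O(d^{1/2}/(\alpha\eps))$ samples. We give a short, self-contained proof. Our tester expands the usual statistic around a noisy copy of the sample sum and clips the linear terms. It never counts, removes, or reweights outliers. We also give a short proof of the exponential-time companion of this theorem, in the stronger form due to Narayanan. Both results carry over to Gaussians with known covariance.
\end{abstract}

\section{Introduction}

An identity test decides whether a sample came from a specified distribution or from one that is far from it. When the sample describes people, the verdict should reveal little about any one of them, a requirement made precise by \emph{differential privacy}~\cite{DMNS06}. Canonne, Kamath, McMillan, Ullman, and Zakynthinou~\cite{CKMUZ20} studied the cost of this requirement in high dimensions, for two problems in particular:
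\begin{enumerate}
\item Is a product distribution over $\pmo^d$ uniform, or at total variation distance at least $\alpha$ from uniform?
\item Is a Gaussian $\cN(\mu,I)$ over $\R^d$ standard, or at total variation distance at least $\alpha$ from standard?
\end{enumerate}
Without privacy, one thresholds the squared norm of the sum of the samples. A single sample can change this statistic a great deal, and the known private testers go to some length to control such samples. We show that one algebraic identity removes most of this work.

\subsection{Background: Private Hypothesis Testing}

A private tester has two obligations. Its output distribution must be nearly the same on \emph{any} two datasets that differ in one sample (Definition~\ref{def:dp}). It must also be correct with probability at least $2/3$ when the samples are i.i.d.\ from a distribution covered by either hypothesis. For the problems above, the second obligation alone costs $\Theta(d^{1/2}/\alpha^2)$ samples~\cite{CDKS17}. Running a non-private tester on $O(1/\eps)$ disjoint batches and taking a noisy vote multiplies this cost by $1/\eps$. The aim is to pay a smaller, additive price.

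\subsection{Our Results}

Let $\alpha,\eps\in(0,1]$ and $\ell=\ln(2d/(\alpha\eps))$. (For $\eps\ge1$, $O(d^{1/2}/\alpha^2)$ samples suffice, by Lemmas~\ref{lem:flip} and~\ref{lem:gap}.) Our first result is the main theorem of~\cite{CKMUZ20}, with an explicit logarithmic factor.

\begin{theorem}\label{thm:fast-intro}
Uniformity of a product distribution over $\pmo^d$ can be tested at total variation distance $\alpha$ by an $\eps$-differentially private algorithm that runs in linear time and uses
\[
n=\underbrace{O\bigg(\frac{d^{1/2}}{\alpha^2}\bigg)}_{\text{without privacy}}+\underbrace{O\bigg(\frac{(d\ell)^{1/2}}{\alpha\eps}\bigg)}_{\text{price of privacy}}\quad\text{samples.}
\]
\end{theorem}

That paper also states a better bound for an exponential-time tester. Narayanan~\cite{Nar22} found a gap in its proof, repaired it, removed a term $d^{1/2}/(\alpha\eps^{1/2})$, and showed that the result is optimal up to logarithmic factors. We prove the upper bound in this stronger form.

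\begin{theorem}\label{thm:slow-intro}
If exponential time is allowed, the same problem can be solved with $\eps$-differential privacy using
\[
n=O\bigg(\frac{d^{1/2}}{\alpha^2}\bigg)+O\bigg(\frac{(d\ell)^{1/3}}{\alpha^{4/3}\eps^{2/3}}+\frac{\ell^{1/2}}{\alpha\eps}\bigg)\quad\text{samples.}
\]
\end{theorem}

\begin{corollary}\label{cor:gauss}
Both theorems also hold for distinguishing $\cN(0,I)$ from any $\cN(\mu,I)$ that is $\alpha$-far from it in total variation distance, or that has $\|\mu\|_2\ge\alpha$.
\end{corollary}

The only outside results we use are the inequalities of Chebyshev, Hoeffding, and Pinsker, and the Gaussian tail bound. As in~\cite{CKMUZ20}, arithmetic operations and draws of noise have unit cost.

\subsection{Techniques}

Let $\barx=\sum_{j}X^{(j)}$ be the sum of the $n$ samples. The statistic $\|\barx\|^2$ separates the two hypotheses by about $n^2\alpha^2$. A private test therefore needs a version of it that one sample changes by only about $\eps n^2\alpha^2$.

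\paragraph{An Efficient Tester by Completing the Square.}
For every vector $v$,
\begin{equation}\label{eq:square}
\|\barx\|^2=2\sum_{j=1}^n\ip{X^{(j)}}{v}\;-\;\|v\|^2\;+\;\|v-\barx\|^2 .
\end{equation}
We take $v$ to be the noisy sum $V=\barx+R$, where $R$ is Gaussian with standard deviation about $\sqrt d/\eps$ in each coordinate. Since $V$ is itself private, we may hold it fixed when we change a sample. The first term of~\eqref{eq:square} is then a sum with one summand per sample, and clipping the summands controls it. The second term does not change.

The third term is quadratic in the data, just like the statistic we started from. However, it equals $\|R\|^2$, and $R$ is \emph{independent of the data}. Moving $\barx$ by a vector $u$ changes this term by $2\ip{R}{u}+\|u\|^2$, whose expected magnitude is $O(d/\eps)$ for every pair of neighboring datasets. This is the entire privacy argument. For accuracy, a typical dataset either has nothing clipped, so that we compute $\|\barx\|^2$ exactly, or has such a large $\|\barx\|$ that we can reject directly.

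\paragraph{A Sample-Efficient Tester by Deletion.}
On a typical dataset, the non-private verdict survives the deletion of \emph{any} $k\approx1/\eps$ samples. Typical datasets from the two hypotheses thus differ in more than $k$ samples. We reject with probability proportional to the Hamming distance from the typical null datasets, capped at $1$.

\subsection{Related Work}

The linear-time tester of~\cite{CKMUZ20} checks that all coordinates of $\barx$ are small, forms a noisy sum, privately counts the samples that correlate with it, and replaces those samples with fresh ones. Its privacy proof shows that the repaired dataset is likely to be well behaved, and then couples two executions. We keep their noisy sum, their concentration bound (Lemma~\ref{lem:rows}), and their reduction from Gaussians, and we reprove what we use. Keeping the last term of~\eqref{eq:square} is what makes the counting, the replacement, and the analysis of the repaired dataset unnecessary. To our knowledge this step is new.

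Narayanan~\cite{Nar22} gives a polynomial-time tester that applies the map $t\mapsto2\,\mathrm{clip}(t)-t$ to the row sums of the Gram matrix. Our statistic reduces to this form when $R=0$. Without the noise its sensitivity depends on the number of outlying rows, which he controls with logarithmically many auxiliary statistics. His tester works with an $n\times n$ matrix and has a smaller overhead, $\tilde O(d^{1/4}/(\alpha\eps))$, which we do not match in linear time. Related statistics have been made private by reweighting outliers and using smooth sensitivity~\cite{SU19,CLPS24}.

Our proof of Theorem~\ref{thm:slow-intro} streamlines known ideas. Its two ingredients, concentration of row sums and of sums over small subsets, come from~\cite{Nar22}. They reappear in the robust tester of Canonne, Hopkins, Li, Liu, and Narayanan~\cite{CHLLN23}, and in the recent work of Hung~\cite{Hun26}, who runs a Lipschitz-extension test at each of a dyadic grid of signal strengths. We need neither an extension nor a grid. Obtaining privacy from a Hamming distance is a standard device~\cite{DL09,AUZ23,HKMN23}.

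\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm and $[t]_a^b=\min\{b,\max\{a,t\}\}$ for clipping.

\subsection{Differential Privacy}

Two datasets of the same size are \emph{neighbors} if they agree in all but at most one position.

\begin{definition}[\cite{DMNS06}]\label{def:dp}
A test $\mathcal A$ is \emph{$\eps$-differentially private} ($\eps$-DP) if $\Pr[\mathcal A(X)=b]\le e^\eps\Pr[\mathcal A(X')=b]$ for all neighbors $X,X'$ and both answers $b$.
\end{definition}

For tests, an additive guarantee is known to be enough (cf.~\cite{ASZ18}).

\begin{lemma}\label{lem:flip}
Suppose a test rejects $X$ with probability $p(X)$ and errs with probability at most $1/12$ under each hypothesis. Suppose also that $|p(X)-p(X')|\le\eps/2$ for all neighbors, or that $\eps\ge1$. Then reversing its answer with probability $0.3$ gives an $\eps$-DP test that errs with probability at most $1/3$.
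\end{lemma}
\begin{proof}
The new test rejects with probability $0.3+0.4\,p(X)$. Each answer has probability at least $0.3$, so the ratio of its probabilities on $X$ and $X'$ is at most $1+\frac43|p(X)-p(X')|$. This is at most $1+\eps$ in the first case and at most $7/3<e$ in the second. The error is at most $0.3+0.4/12=1/3$.
\end{proof}

\subsection{Useful Facts on Distances and Tails}

\begin{fact}\label{fact:tv}
We have $\tv(\cN(a,\sigma^2I),\cN(b,\sigma^2I))\le\|a-b\|/(2\sigma)$. A product distribution over $\pmo^d$ with mean $\mu$ is within total variation distance $\|\mu\|$ of uniform.
\end{fact}
\begin{proof}
Apply Pinsker's inequality $\tv\le\sqrt{\mathrm{KL}/2}$. The first divergence equals $\|a-b\|^2/(2\sigma^2)$. The second is at most $\sum_i\mu_i^2$, since $\mathrm{KL}\le\chi^2=\mu_i^2$ in each coordinate.
\end{proof}

\begin{fact}[Hoeffding and Gaussian tails]\label{fact:tail}
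Let $\xi$ have independent coordinates, all $\pm1$-valued or all standard Gaussian. For fixed $a\in\R^d$ and $L>0$, we have $\Pr\big[|\ip{a}{\xi-\E\xi}|>\|a\|\sqrt{2L}\big]\le2e^{-L}$.
\end{fact}

By Fact~\ref{fact:tv}, in both of our problems it suffices to distinguish $\mu=0$ from $\|\mu\|\ge\alpha$.

\section{From Gaussians to Product Distributions}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Following~\cite{CKMUZ20}, replace every entry of the dataset by its sign. This takes linear time and maps neighbors to neighbors. It turns $\cN(\mu,I)$ into the product distribution with mean $\mu'_i=2\Phi(\mu_i)-1$, where $\Phi$ is the standard normal distribution function. The function $2\Phi-1$ is odd, increasing, concave on $[0,\infty)$, and larger than $2/3$ at $1$. So $|\mu_i'|\ge\frac23\min\{|\mu_i|,1\}$, and therefore $\|\mu'\|\ge\frac23\min\{\|\mu\|,1\}$. Also $\mu'=0$ when $\mu=0$. Now apply Theorem~\ref{thm:fast} or~\ref{thm:slow} with $2\alpha/3$ in place of $\alpha$.
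\end{proof}

\section{Uniformity Testing for Product Distributions}

For a dataset $X=(X^{(1)},\dots,X^{(n)})\in\pmo^{n\times d}$, set
\[
\barx=\sum_{j=1}^nX^{(j)},\qquad T=\|\barx\|^2-nd,\qquad \Gamma=\frac{n^2\alpha^2}{16},\qquad L=\ln(200n),\qquad C=10^4 .
\]
We have not optimized the constants. In statements about accuracy, the samples are i.i.d.\ from a product distribution with mean $\mu$. Both testers rest on two lemmas, which come from~\cite{CDKS17} and~\cite{CKMUZ20} respectively.

\begin{lemma}[The non-private test]\label{lem:gap}
We have $\E T=n(n-1)\|\mu\|^2$ and $\var T\le2n^2d+4n\,\E T$. If $n\ge C\sqrt d/\alpha^2$, then with probability at least $0.99$ we have $T\le\Gamma$ when $\mu=0$, and $T\ge8\Gamma$ when $\|\mu\|\ge\alpha$.
\end{lemma}
\begin{proof}
Write $\xi_j=X^{(j)}-\mu$. Then
\[
T=\sum_{j\ne l}\ip{X^{(j)}}{X^{(l)}}=n(n-1)\|\mu\|^2+2(n-1)\sum_j\ip{\mu}{\xi_j}+2\sum_{j<l}\ip{\xi_j}{\xi_l}.
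\]
The inner products on the right are centered and pairwise uncorrelated, with $\var\ip{\mu}{\xi_j}\le\|\mu\|^2$ and $\var\ip{\xi_j}{\xi_l}\le d$. This gives the first two claims. Now apply Chebyshev's inequality. If $\mu=0$, then $\Pr[T>\Gamma]\le2n^2d/\Gamma^2\le512/C^2$. If $\|\mu\|\ge\alpha$, then $\E T\ge12\Gamma$, so $\Pr[T<8\Gamma]\le9\var T/(\E T)^2\le32/C^2+48/C$. Both bounds are below $0.01$.
\end{proof}

\begin{lemma}[Inner products]\label{lem:rows}
With probability at least $0.99$, every $j$ satisfies
\[
\Big|\ip{X^{(j)}}{\barx}-\frac{\|\barx\|^2}{n}\Big|\le\|\barx\|\sqrt{2L}.
\]
\end{lemma}
\begin{proof}
Condition on $\barx$. The $d$ columns of $X$ stay independent, because each $\barx_i$ depends on one column only. By symmetry, $X^{(j)}$ has conditional mean $\barx/n$. Apply Fact~\ref{fact:tail} with $a=\barx$, and take a union bound, noting that $2ne^{-L}=0.01$.
\end{proof}

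\subsection{A Linear-Time Private Algorithm}

Algorithm~\ref{alg:fast} evaluates a clipped version of~\eqref{eq:square}. Its parameters are
\[
\sigma=\frac{4\sqrt d}{\eps},\qquad \rho=\sqrt{nd}+n\alpha,\qquad \Delta=\frac{4\rho^2}{n}+\big(2\rho+\sigma\sqrt d\big)\sqrt{2L}.
\]

\begin{algorithm}[ht]
\caption{Private Uniformity Testing by Completing the Square}\label{alg:fast}
\begin{algorithmic}[1]
\State Draw $R\sim\cN(0,\sigma^2I)$ and let $V=\barx+R$.
\State Let $Z(X,V)=2\sum_{j=1}^n\big[\ip{X^{(j)}}{V}\big]_{-\Delta}^{\Delta}-\|V\|^2+\|V-\barx\|^2-nd$.
\State Choose \textsc{reject} with probability $f(X,V)=\big[\max\{Z(X,V)/\Gamma,\ \|\barx\|/\rho\}-1\big]_0^1$, and \textsc{accept} otherwise.
\State Reverse the choice with probability $0.3$ and return it.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:fast}
Let $n\ge C\max\big\{\sqrt d/\alpha^2,\ \sqrt{dL}/(\alpha\eps)\big\}$. Then Algorithm~\ref{alg:fast} is $\eps$-DP, runs in time $O(nd)$, and distinguishes $\mu=0$ from $\|\mu\|\ge\alpha$ with probability at least $2/3$.
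\end{theorem}

The least such $n$ is polynomial in $d/(\alpha\eps)$, so $L=O(\ell)$ and Theorem~\ref{thm:fast-intro} follows.

\begin{proof}
The running time is clear. We verify the hypotheses of Lemma~\ref{lem:flip} for $p(X)=\E_R f(X,V)$.

\paragraph{Privacy:}
Fix any neighbors $X,X'$, and let $u=\barx-\barx'$, so that $\|u\|\le2\sqrt d$. Let $V=\barx+R$ and $V'=\barx'+R$. Since $f$ takes values in $[0,1]$, Fact~\ref{fact:tv} gives
\[
|\E f(X',V)-\E f(X',V')|\le\tv(V,V')\le\sqrt d/\sigma=\eps/4 .
\]
It remains to compare $X$ and $X'$ at the same point $V$. Only one clipped summand differs, and $V-\barx'=R+u$. Hence
\[
\E|Z(X,V)-Z(X',V)|\le4\Delta+\E\big|2\ip{R}{u}+\|u\|^2\big|\le4\Delta+4\sigma\sqrt d+4d\le8\Delta .
\]
The norms of $\barx$ and $\barx'$ differ by at most $2\sqrt d$, and maxima and clipping are $1$-Lipschitz. Altogether,
\begin{equation}\label{eq:stable}
|p(X)-p(X')|\le\frac\eps4+\frac{8\Delta}{\Gamma}+\frac{2\sqrt d}{\rho}.
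\end{equation}
To evaluate this, put $m=n\alpha$ and $\eta=\eps/C$. The assumption on $n$ gives $\sqrt{dL}\le\eta m$ and $\sqrt n\le m$. In particular $1/n\le\eta$ and $m\le\rho\le2m\sqrt d$. The three terms of $\Delta$ therefore satisfy
\[
\frac{4\rho^2}{n}\le8d+\frac{8m^2}{n}\le9\eta m^2,\qquad 2\rho\sqrt{2L}\le6\eta m^2,\qquad \sigma\sqrt{2dL}\le\frac{6\eta^2m^2}{\eps}\le\eta m^2 .
\]
So $\Delta\le16\eta m^2=256\eta\Gamma$, and~\eqref{eq:stable} is at most $\eps/4+2048\eta+2\eta<\eps/2$.

\paragraph{Accuracy:}
By Fact~\ref{fact:tail} and a union bound, with probability at least $0.99$ we have $|\ip{X^{(j)}}{R}|\le\sigma\sqrt{2dL}$ for all $j$. With probability at least $0.97$, this and the conclusions of Lemmas~\ref{lem:gap} and~\ref{lem:rows} all hold. Assume that they do. If $\|\barx\|\le2\rho$, then every $j$ satisfies
\[
|\ip{X^{(j)}}{V}|\le\|\barx\|^2/n+\|\barx\|\sqrt{2L}+\sigma\sqrt{2dL}\le\Delta,
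\]
so nothing is clipped and $Z(X,V)=T$ by~\eqref{eq:square}.

\emph{Completeness.} If $\mu=0$, then $\|\barx\|^2\le nd+\Gamma\le\rho^2$. Hence $Z(X,V)=T\le\Gamma$, and $f(X,V)=0$.

\emph{Soundness.} If $\|\mu\|\ge\alpha$, then either $\|\barx\|>2\rho$ or $Z(X,V)=T\ge8\Gamma$. In both cases $f(X,V)=1$.

The error before the final reversal is thus at most $0.03<1/12$, and Lemma~\ref{lem:flip} applies.
\end{proof}

\subsection{An Exponential-Time Private Algorithm}

Let $k=\lceil2/\eps\rceil\le3/\eps$. For $A\subseteq[n]$, let $T_A(X)=\|\sum_{j\in A}X^{(j)}\|^2-|A|d$ be the statistic of the samples indexed by $A$. We write $\dist$ for the number of samples in which two datasets differ, and take the distance to the empty set to be infinite.

\begin{algorithm}[ht]
\caption{Private Uniformity Testing by Deletion}\label{alg:slow}
\begin{algorithmic}[1]
\State Let $\cQ$ be the set of all $Y\in\pmo^{n\times d}$ such that $T_B(Y)<3\Gamma$ for every $B\subseteq[n]$ of size $n-k$.
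\State Choose \textsc{reject} with probability $p(X)=\min\{1,\dist(X,\cQ)/k\}$, and \textsc{accept} otherwise.
\State Reverse the choice with probability $0.3$ and return it.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:slow}
Let $n\ge C\max\big\{\sqrt d/\alpha^2,\ (dL)^{1/3}/(\alpha^{4/3}\eps^{2/3}),\ \sqrt L/(\alpha\eps)\big\}$. Then Algorithm~\ref{alg:slow} is $\eps$-DP, runs in time $2^{O(nd)}$, and distinguishes $\mu=0$ from $\|\mu\|\ge\alpha$ with probability at least $2/3$.
\end{theorem}

As before, this implies Theorem~\ref{thm:slow-intro}. The assumption on $n$ gives $k^2Lnd\le9n^4\alpha^4/C^3$ and $k^2L\le9n^2\alpha^2/C^2$, and so
\begin{equation}\label{eq:size}
k\le n/8\qquad\text{and}\qquad128\,k^2L\,(nd+\Gamma)\le\Gamma^2 .
\end{equation}
We need one more concentration bound, which is a routine Chernoff argument.

\begin{lemma}[Small subsets]\label{lem:subsets}
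Assume~\eqref{eq:size}. With probability at least $0.99$, every $A\subseteq[n]$ of size $k$ satisfies $T_A\ge-\Gamma$ and, when $\mu=0$, also $T_A\le\Gamma$.
\end{lemma}
\begin{proof}
Fix $A$ and let $W=\sum_{j\in A}X^{(j)}$, so that $T_A/k=\sum_i(W_i^2/k-1)$ is a sum of $d$ independent terms. Let $\lambda=2k^2L/\Gamma$, which is at most $1/4$ by~\eqref{eq:size}.

For the lower tail, let $s=\E W_i^2$. Lemma~\ref{lem:gap}, for $k$ samples in dimension one, gives $s\ge k$ and $\var(W_i^2)\le2k^2+4k(s-k)\le2s^2$. So $\E W_i^4\le3s^2$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
\[
\E e^{-\lambda W_i^2/k}\le\E e^{-\lambda W_i^2/s}\le1-\lambda+\tfrac32\lambda^2\le e^{-\lambda+2\lambda^2}.
\]
For the upper tail, let $\mu=0$ and let $g$ be an independent standard Gaussian. Since $\cosh x\le e^{x^2/2}$,
\[
\E e^{\lambda W_i^2/k}=\E e^{\sqrt{2\lambda/k}\,gW_i}\le\E e^{\lambda g^2}=(1-2\lambda)^{-1/2}\le e^{\lambda+2\lambda^2}.
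\]
By Markov's inequality, each tail has probability at most $\exp(2\lambda^2d-\lambda\Gamma/k)$. Here $\lambda\Gamma/k=2kL$, while $2\lambda^2d=kL\cdot8k^3Ld/\Gamma^2\le kL$ by~\eqref{eq:size}. A union bound gives failure probability at most $2n^ke^{-kL}\le0.01$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Exhaustive search gives the running time. We again verify the hypotheses of Lemma~\ref{lem:flip}.

\paragraph{Privacy:}
Changing one sample changes $\dist(X,\cQ)$ by at most $1$, and so changes $p(X)$ by at most $1/k\le\eps/2$.

\paragraph{Accuracy:}
Assume the conclusions of Lemmas~\ref{lem:gap}, \ref{lem:rows}, and~\ref{lem:subsets}, which hold together with probability at least $0.97$. Let $|B|=n-k$ and $A=[n]\setminus B$. Expanding $\|\barx-\sum_{j\in A}X^{(j)}\|^2$ gives
\[
T_B=T-2\sum_{j\in A}\big(\ip{X^{(j)}}{\barx}-d\big)+T_A .
\]
By Lemma~\ref{lem:rows}, each summand is within $\|\barx\|\sqrt{2L}$ of $T/n$. Let $M=\max\{T,\Gamma\}$. Then $\|\barx\|^2=nd+T\le(nd+\Gamma)M/\Gamma$, and~\eqref{eq:size} yields
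\[
\big|T_B-(1-2k/n)\,T-T_A\big|\le2k\|\barx\|\sqrt{2L}\le\sqrt{\Gamma M}/4\le M/4 .
\]

\emph{Completeness.} If $\mu=0$, then $M=\Gamma$ and $T_B\le\Gamma+\Gamma+\Gamma/4<3\Gamma$ for every $B$. So $X\in\cQ$ and $p(X)=0$.

\emph{Soundness.} If $\|\mu\|\ge\alpha$, then $M=T\ge8\Gamma$ and $T_B\ge\frac34T-\Gamma-\frac14T\ge3\Gamma$ for every $B$. So no dataset in $\cQ$ agrees with $X$ in $n-k$ positions. Hence $\dist(X,\cQ)>k$ and $p(X)=1$.

The error before the final reversal is at most $0.03$, and Lemma~\ref{lem:flip} completes the proof.
\end{proof}

\end{document}
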